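# A short proof that there are no analytic mad families of subspaces over $\mathbb F_2$

Claude

*Autonomous unpublished manuscript*

**Abstract**

Horowitz and Shelah proved that the space $\bigoplus_{n<\omega}\mathbb F_2$ has no analytic mad family of subspaces. We give a short proof of their theorem in which forcing, absoluteness and elementary submodels play no part. The Baire category theorem covers the family by countably many sets lying outside an idempotent ultrafilter, and the Galvin–Glazer recursion then produces a subspace witnessing that the family is not maximal.

&nbsp;

Zorn's lemma extends any family of infinite subsets of $\omega$ with pairwise finite intersections to a maximal one. The infinite maximal families are called mad, and a classical result says that none of them has a simple definition:

**Theorem ([Ma]):** A mad family of subsets of $\omega$ is never analytic.

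Several other proofs of this result are now known. Törnquist [To] used an ordinal analysis of trees to place every infinite analytic almost disjoint family inside a countably generated proper ideal, and then diagonalized against the generators. More recently, He, Luo and Zhang [HLZ] found a short derivation from the Ramsey property of analytic sets.

Smythe [Sm] studied the corresponding notion for subspaces of a vector space (Definition 1 below) and raised the following problem:

**Question ([Sm]):** Can a mad family of subspaces of $\bigoplus_{n<\omega}F$, where $F$ is a countable field, be analytic?

He showed that it cannot if the family has an additional property called fullness, which was studied further by Yung [Yu]. Horowitz and Shelah [HwSh] gave a negative answer for $F=\mathbb F_2$ with no additional assumption, and theirs is the only earlier proof of this that we know of. They attach a Mathias-type forcing to an idempotent ultrafilter and use $\Pi^1_2$ absoluteness to obtain a name for a new member of the family. They then build two generic filters over a countable elementary submodel which interpret this name as distinct subspaces with infinite intersection.

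We keep their idea of using an idempotent ultrafilter $D$ that contains no member of the family $\mathcal A$, and combine it with Törnquist's plan of covering and diagonalizing. The point is that the definability argument and the algebra can be separated completely. First we find sets $C_n\notin D$ such that every member of $\mathcal A$ is contained in one of them. This step does not involve the vector space structure. Then we find independent vectors $y_n$ such that the span of $\{y_i:i\ge n\}$ meets $C_n$ at most in $0$. This step does not involve $\mathcal A$. The span of all the $y_n$ is almost disjoint from every member of $\mathcal A$.

Both steps have precedents. The statement of the first (Observation 4) also follows from Todorcevic's theorem that analytic selective ideals are bisequential ([Td], Theorem 7.53). We prove it directly, using the usual Cantor–Bendixson device of deleting small open sets and a Baire category form of the two-branch argument in Section 2 of [To]. The second (Observation 5) is the recursion from the Galvin–Glazer proof of Hindman's theorem (see [Co] or [HiSt]). What we add is the direct proof of the covering and the remark that these two steps suffice. The only results quoted in the proof are the Baire category theorem and the Ellis–Numakura lemma on idempotents, the latter being quoted in [HwSh] as well.

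**Definition 1:** Let $V=\bigoplus_{n<\omega}\mathbb F_2$.

a. An *almost disjoint family of subspaces* is a set of infinite-dimensional subspaces of $V$ in which any two distinct members have finite-dimensional intersection. Over $\mathbb F_2$, this just means that the intersection is finite.

b. Such a family is *mad* if it is infinite and maximal under inclusion.

c. A family of subsets of $V$ is *analytic* if it is empty or is the range of a continuous map $\omega^\omega\to2^V$, where $2^V$ carries the product topology.

**Theorem 2 ([HwSh]):** No mad family of subspaces of $V$ is analytic.

For the proof we recall the addition of ultrafilters.

**Definition 3:** a. For $v\in V$ and $E\subseteq V$, let $v+E=\{v+w:w\in E\}$. Since $v+v=0$, this set is also $\{w:v+w\in E\}$.

b. $\beta V$ is the compact space of ultrafilters on $V$, with the operation
$$D_1\oplus D_2=\{E\subseteq V:\{v:v+E\in D_2\}\in D_1\}.$$

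c. $D\in\beta V$ is *idempotent* if $D\oplus D=D$. In that case $\{v:v+E\in D\}\in D$ for every $E\in D$.

**Observation 4:** Let $\mathcal A$ be a nonempty analytic family of subsets of $V$ with pairwise finite intersections, and let $D$ be a nonprincipal ultrafilter on $V$ with $D\cap\mathcal A=\emptyset$. Then there are sets $C_n\subseteq V$ $(n<\omega)$, none of them in $D$, such that every member of $\mathcal A$ is contained in some $C_n$.

**Proof:** Fix a continuous $f:\omega^\omega\to2^V$ with range $\mathcal A$, and for $X\subseteq\omega^\omega$ put
$$C(X)=\bigcup_{x\in X}f(x).$$
Call a subset of $\omega^\omega$ *small* if it is covered by countably many sets $X$ with $C(X)\notin D$. It suffices to show that $\omega^\omega$ is small, so suppose that it is not.

The union $U$ of all small basic open sets is small, as there are only countably many of them. Hence $K=\omega^\omega\setminus U$ is closed and nonempty. Moreover,

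$$C(O)\in D\quad\text{for every nonempty relatively open }O\subseteq K.\tag{$*$}$$

Indeed, take a basic open set $N$ with $\emptyset\ne N\cap K\subseteq O$. If $C(O)\notin D$, then $N\subseteq O\cup U$ is small, so $N\subseteq U$, although $N$ meets $K$.

In particular $C(K)\in D$, so $C(K)\notin\mathcal A$ and $f$ is not constant on $K$. Thus $\{(x,y)\in K^2:f(x)\ne f(y)\}$ is a nonempty open subset of the Polish space $K^2$. Since distinct members of $\mathcal A$ have finite intersection, it is covered by the countably many closed sets
$$P_s=\{(x,y)\in K^2:f(x)\cap f(y)\subseteq s\}\qquad(s\subseteq V\text{ finite}).$$
By the Baire category theorem, some $P_s$ contains a product $O_1\times O_2$ of nonempty relatively open subsets of $K$. This means that $C(O_1)\cap C(O_2)\subseteq s$. By $(*)$, the finite set $s$ belongs to $D$, a contradiction. $\square$

**Observation 5:** Let $D$ be a nonprincipal idempotent ultrafilter on $V$, and let $C_n$ $(n<\omega)$ be subsets of $V$ that are not in $D$. Then there are linearly independent vectors $y_n$ $(n<\omega)$ such that $C_n\cap\operatorname{span}\{y_i:i\ge n\}\subseteq\{0\}$ for every $n$.

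**Proof:** Let $E_0=V\setminus(C_0\cup\{0\})\in D$. Given $E_n\in D$, use idempotence to choose $y_n\in E_n$ with $y_n+E_n\in D$, and let
$$E_{n+1}=\big(E_n\cap(y_n+E_n)\big)\setminus C_{n+1}\in D.$$
The sets $E_n$ decrease, $y_n\in E_n$, and $y_n+E_{n+1}\subseteq E_n$. By induction on $k\ge1$, it follows that
$$y_{i_1}+\dots+y_{i_k}\in E_{i_1}\qquad\text{whenever }i_1<\dots<i_k.$$
Over $\mathbb F_2$, every nontrivial linear combination is a sum of this form. So every nontrivial linear combination of the $y_i$ with $i\ge n$ lies in $E_n$, and is therefore nonzero and outside $C_n$. $\square$

It remains to find one ultrafilter to which both observations apply. The next statement is a weakening of Fact 9 of [HwSh]. We prove it after deducing the theorem.

**Fact 6:** For every infinite almost disjoint family $\mathcal A$ of subspaces of $V$, there is a nonprincipal idempotent ultrafilter $D$ on $V$ with $D\cap\mathcal A=\emptyset$.

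**Completing the proof of Theorem 2:** Let $\mathcal A$ be an infinite analytic almost disjoint family of subspaces. Take $D$ from Fact 6, the sets $C_n$ from Observation 4, and the vectors $y_n$ from Observation 5. Let $W_n=\operatorname{span}\{y_i:i\ge n\}$.

Each $A\in\mathcal A$ is contained in some $C_n$. Then $A\cap W_n=\{0\}$, and so
$$\dim(A\cap W_0)\le\dim(W_0/W_n)=n.$$
As $W_0$ is infinite-dimensional, it is not in $\mathcal A$, and $\mathcal A\cup\{W_0\}$ is a larger almost disjoint family. Hence $\mathcal A$ is not mad. $\square$

**Proof of Fact 6:** We use the Ellis–Numakura lemma for $\beta V$: every nonempty closed subset of $\beta V$ that is closed under $\oplus$ contains an idempotent ([HiSt], Theorem 2.5 and Section 4.1).

Let $\mathcal C=\{v+A:v\in V,\ A\in\mathcal A\}$, and consider the closed set
$$\mathcal D=\{D\in\beta V:D\cap\mathcal C=\emptyset\}.$$
Its members are disjoint from $\mathcal A$, and they are nonprincipal because $\mathcal C$ covers $V$. So we need only check that the lemma applies to $\mathcal D$.

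Given finitely many cosets $v_i+A_i\in\mathcal C$, choose $B\in\mathcal A$ different from all the $A_i$. Each $B\cap(v_i+A_i)$ is empty or a coset of $B\cap A_i$, hence finite, so these cosets do not cover $B$. The complements of the members of $\mathcal C$ therefore have the finite intersection property, and $\mathcal D\ne\emptyset$.

Now let $D_1,D_2\in\mathcal D$ and $E\in\mathcal C$. Every translate of $E$ is in $\mathcal C$, so $\{v:v+E\in D_2\}$ is empty and $E\notin D_1\oplus D_2$. Hence $D_1\oplus D_2\in\mathcal D$. $\square$

The recursion in Observation 5 controls only sums of distinct $y_i$, and over a larger field these do not exhaust the nonzero vectors of the span. Our argument therefore does not address the remaining cases of Smythe's problem, which are listed as open in [HwSh] and [Yu]:

**Question:** Does Theorem 2 hold over any countable field other than $\mathbb F_2$?

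We end by noting that the same proof treats countably many families at once, even if their union is not almost disjoint.

**Theorem:** Let $\mathcal A_m$ $(m<\omega)$ be analytic almost disjoint families of subspaces of $V$, each with at least two members. Then some infinite-dimensional subspace has finite intersection with every member of $\bigcup_m\mathcal A_m$.

**Proof:** Every member of $\mathcal A_m$ has infinite codimension, since it has finite intersection with another member. Also, $k\geq 1$ cosets of subspaces of infinite codimension cannot cover $V$ (a special case of B. H. Neumann's covering lemma). To see this, enlarge each subspace to one of codimension $k$, and pass to the finite quotient of $V$ by the intersection of the enlarged subspaces. There the cosets cover a proportion of at most $k2^{-k}<1$.

The proof of Fact 6 thus gives a single nonprincipal idempotent $D$ disjoint from $\bigcup_m\mathcal A_m$. Apply Observation 4 to each $\mathcal A_m$, list all the resulting sets in one sequence $(C_n:n<\omega)$, and conclude as in the proof of Theorem 2. $\square$
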